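\documentclass[letterpaper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Ruelle's inequality by inducing on a cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Riquelme's theorem that Ruelle's inequality holds for the geodesic flow in pinched negative curvature. The proof counts dyadic cubes for the first return map to a single coordinate cube. It applies to every diffeomorphism with bounded derivative of any Riemannian manifold. For the geodesic flow it therefore needs only bounded sectional curvature, with no assumption on the sign of the curvature or on its derivatives.
\end{abstract}

\maketitle

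\section{Introduction}

\subsection{Motivation and statements of main results}

Let $f$ be a $C^1$-diffeomorphism of a Riemannian manifold $M$, preserving a Borel probability measure $\mu$. Write
$$\chi^+(x)=\sum_{\lambda_j(x)>0}\lambda_j(x)\dim(E_j(x))$$
for the sum of the positive Lyapunov exponents at $x$, counted with multiplicity. For compact $M$, \emph{Ruelle's inequality} \cite{Ruelle} bounds the measure-theoretic entropy by the average of this sum:
\begin{equation}\label{eq:Ruelle}
h_\mu(f)\leq\int\chi^+\,d\mu.
\end{equation}

On noncompact manifolds \eqref{eq:Ruelle} is false in general, as Riquelme showed in \cite{Riquelme1}. In \cite[Theorem 1.1]{Riquelme2} he proved it for the geodesic flow of a complete manifold whose sectional curvature is pinched negative and has uniformly bounded derivatives. His proof compares entropy with the decay of the volume of dynamical balls, through Katok's entropy, and then estimates that volume by the Gibbs property of the Liouville measure \cite[Proposition 7.9]{PPS}.

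Cantoral and Roma\~na later treated Anosov geodesic flows \cite{CR1} and manifolds without conjugate points \cite{CR2}. They adapt the compact proof to a partition of a set of large measure, and they assume that both the curvature tensor and its derivative are bounded. For general maps, Liao and Qiu \cite{LQ} and Lian and Zhang \cite{LZ} obtain \eqref{eq:Ruelle} under regularity conditions on the derivative, for measures that integrate the logarithm of a regularity radius of the manifold.

Our purpose is to give a proof that uses only classical ergodic theory and elementary calculus. It yields the following statement, which contains \cite[Theorem 1.1]{Riquelme2} and the inequalities of \cite{CR1,CR2}. Manifolds are connected, second countable and without boundary, and $g=g^1$ is the time-one map of the geodesic flow $(g^t)$.

\begin{theorem}\label{thm:geo}
Let $X$ be a complete Riemannian manifold of dimension at least $2$ with bounded sectional curvature. Every $(g^t)$-invariant probability measure $\mu$ on $T^1X$ satisfies
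$$h_\mu(g)\leq\int\sum_{\lambda_j(v)>0}\lambda_j(v)\dim(E_j(v))\,d\mu(v).$$
\end{theorem}

The curvature serves only to bound $\|dg\|$. Theorem \ref{thm:geo} is thus a special case of the next result, which we have not found in the literature.

\begin{theorem}\label{thm:gen}
Let $f$ be a $C^1$-diffeomorphism of a Riemannian manifold $M$, not necessarily complete, such that $\sup_{x\in M}\|d_xf\|<\infty$. Then \eqref{eq:Ruelle} holds for every $f$-invariant Borel probability measure $\mu$.
\end{theorem}

The proof has three ingredients. By Abramov's formula, the entropy can be computed from the first return map to one small cube, so a single chart suffices. At a fixed point of the cube, the derivative determines how many dyadic cubes meet the image of a very small one. Finally, at every scale the logarithm of this number is at most a constant times the return time, which is integrable by Kac's formula. Fatou's lemma then replaces all uniform estimates at infinity.

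The counting argument and the passage to iterates are Ruelle's \cite{Ruelle}, and we follow their treatment by dyadic cubes in Ma\~n\'e's book \cite[Chapter IV]{ManeBook}. The idea of absorbing a loss that is exponential in a return time goes back to Ma\~n\'e \cite{Mane}. It is used on noncompact manifolds in \cite[Proposition 6.3]{Ledrappier}, and in \cite{Riquelme2,LZ} to compare entropy with local entropy. A related combination of linearization with an integrable Lipschitz bound appears in \cite{BCJ}, for nonsmooth maps of the torus. What we add is the observation that the whole count can be carried out for the induced map.

\subsection{Structure of the paper}

Section 2 recalls the standard facts on entropy that we use and proves the main estimate, Proposition \ref{prop:main}. Section 3 derives Theorems \ref{thm:gen} and \ref{thm:geo} from it and closes with some comments.

\section{Entropy}

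\subsection{Measure-theoretic entropy}

Let $T$ be a measure-preserving transformation of a standard probability space $(Y,\nu)$. We use the following textbook facts \cite[Chapters 5 and 9]{VO}, \cite[Chapter 4]{Walters}, in which infinite entropy is allowed.

\begin{enumerate}
\item[(E1)] We have $h_\nu(T^n)=n\,h_\nu(T)$ for $n\geq1$, and $h_\nu(T,\cP)\leq H_\nu(T^{-1}\cP\,|\,\cP)$ for every finite partition $\cP$.
\item[(E2)] If $(\cP_j)$ is a refining sequence of finite partitions that together generate the $\sigma$-algebra, then $h_\nu(T)=\lim_j h_\nu(T,\cP_j)$.
\item[(E3)] If $\nu=\int\nu_\omega\,d\mathbb{P}(\omega)$ is the ergodic decomposition of $\nu$, then $h_\nu(T)=\int h_{\nu_\omega}(T)\,d\mathbb{P}(\omega)$.
\end{enumerate}

\subsection{Induced maps}

Let $f$ be an invertible ergodic measure-preserving transformation of a standard probability space $(M,\mu)$, and let $\mu(K)>0$. The return time $\tau(x)=\min\{k\geq1:f^kx\in K\}$ is finite almost everywhere on $K$. The \emph{induced map} $F(x)=f^{\tau(x)}(x)$ preserves the probability measure $\nu=\mu|_K/\mu(K)$.

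Up to a null set, $M$ is the disjoint union of the sets $f^i\{x\in K:\tau(x)>i\}$, $i\geq0$. This gives \emph{Kac's formula}: for every measurable $\varphi\geq0$,
\begin{equation}\label{eq:Kac}
\mu(K)\int_K\sum_{i=0}^{\tau(x)-1}\varphi(f^ix)\,d\nu(x)=\int_M\varphi\,d\mu.
\end{equation}
In particular $\mu(K)\int\tau\,d\nu=1$. \emph{Abramov's formula} \cite{Abramov} (see also \cite[Section 6.1]{Petersen}) is the identity
\begin{equation}\label{eq:Abramov}
h_\mu(f)=\mu(K)\,h_\nu(F).
\end{equation}

\subsection{An entropy bound for maps with bounded derivative}

Let $A$ be a linear map between $m$-dimensional Euclidean spaces, with singular values $s_1(A)\geq\dots\geq s_m(A)$. Put
$$\Phi(A)=\prod_{i=1}^m\max\{1,s_i(A)\}=\max_{0\leq k\leq m}\|\wedge^kA\|.$$
The first expression gives $1\leq\Phi(A)\leq\max\{1,\|A\|\}^m$, and the second gives $\Phi(AB)\leq\Phi(A)\Phi(B)$. Set $c=(6\sqrt m)^m$.

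\begin{lemma}\label{lem:count}
Let $A:\R^m\to\R^m$ be linear, $z\in\R^m$ and $\varepsilon>0$. Suppose that every point of $S\subset\R^m$ is within distance $\varepsilon$ of the ellipsoid $\{z+Aw:|w|\leq\sqrt m\,\varepsilon\}$. Then $S$ meets at most $c\,\Phi(A)$ members of any family of disjoint cubes of side $\varepsilon$.
\end{lemma}

\begin{proof}
A cube meeting $S$ lies within distance $(1+\sqrt m)\varepsilon$ of the ellipsoid. It is therefore contained in the box centered at $z$, parallel to the axes of the ellipsoid, whose sides are
$$2\big(\sqrt m\,s_i(A)+1+\sqrt m\big)\varepsilon\leq6\sqrt m\,\max\{1,s_i(A)\}\,\varepsilon,\qquad 1\leq i\leq m.$$
This box has volume at most $c\,\Phi(A)\varepsilon^m$, and each cube has volume $\varepsilon^m$.
\end{proof}

The point of the next proposition is that its constant depends on the dimension alone.

\begin{proposition}\label{prop:main}
Let $f$ be a $C^1$-diffeomorphism of an $m$-dimensional Riemannian manifold $M$ such that $\sup_x\|d_xf\|<\infty$. Every $f$-invariant probability measure $\mu$ satisfies
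$$h_\mu(f)\leq\log(2\cdot4^mc)+\int\log\Phi(d_xf)\,d\mu(x).$$
\end{proposition}

\begin{proof}
By (E3) we may assume that $\mu$ is ergodic. Put $\varphi(x)=\log\Phi(d_xf)$, and fix $L\geq1$ with $\|d_xf\|\leq L$ for all $x$. Since $f$ multiplies the length of any path by at most $L$, it is $L$-Lipschitz for the Riemannian distance $d$.

\smallskip
\emph{Step 1: inducing on a cube.} Take coordinates centered at a point of the support of $\mu$, in which the metric at the origin is the Euclidean one. Choose $r>0$ so that the chart contains the closed Euclidean ball $\overline B(0,3r)$, and so that on this ball the Riemannian and Euclidean norms of tangent vectors differ by a factor of at most $2$. Then
\begin{equation}\label{eq:chart}
\tfrac12|x-y|\leq d(x,y)\leq2|x-y|\qquad\text{for all }x,y\in B(0,r).
\end{equation}
Indeed, the straight segment gives the upper bound. For the lower bound, a path from $x$ to $y$ either stays in $\overline B(0,3r)$ or covers a Euclidean distance of at least $2r>|x-y|$ before leaving it.

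Fix a cube $K=[-a,a)^m\subset B(0,r)$ with $a>0$. Then $\mu(K)>0$, and we define $\tau$, $F$ and $\nu$ as in Section 2.2. Let $\cP_j$ be the partition of $K$ into half-open cubes of side $\varepsilon_j=2^{-j}a$, and let $\cP_j(x)$ be the cube containing $x$. For $x\in K$ with $\tau(x)<\infty$, set
$$N_j(x)=\#\{Q\in\cP_j:\ Q\cap f^{\tau(x)}(\cP_j(x))\neq\emptyset\}.$$
Note that the same iterate $f^{\tau(x)}$ is applied to the whole cube $\cP_j(x)$.

Let $\cT$ be the partition of $K$ into the level sets of $\tau$, and put $p_k=\nu(\tau=k)$. From $\log t\leq t-1$ we get $\sum_{k\geq1}p_k\log(2^{-k}/p_k)\leq0$, that is, $H_\nu(\cT)\leq\log2\int\tau\,d\nu$. On each atom of $\cP_j\vee\cT$ the function $N_j$ is constant, and the image of that atom under $F$ meets at most $N_j$ cubes of $\cP_j$. Hence, by (E1),
\begin{equation}\label{eq:entropy}
\begin{split}
h_\nu(F,\cP_j)\leq H_\nu(F^{-1}\cP_j\,|\,\cP_j)&\leq H_\nu(\cT)+H_\nu(F^{-1}\cP_j\,|\,\cP_j\vee\cT)\\
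&\leq\log2\int\tau\,d\nu+\int\log N_j\,d\nu.
\end{split}
\end{equation}

\smallskip
\emph{Step 2: two bounds for $N_j$.} Fix $x\in K$ with $k=\tau(x)<\infty$. Every $y\in\cP_j(x)$ satisfies $|y-x|\leq\sqrt m\,\varepsilon_j$. We apply Lemma \ref{lem:count} twice, with $\varepsilon=\varepsilon_j$, $z=f^kx$ and $S=K\cap f^k(\cP_j(x))$.

First, if $y\in\cP_j(x)$ and $f^ky\in K$, then \eqref{eq:chart} gives
$$|f^ky-z|\leq2\,d(f^ky,f^kx)\leq2L^kd(y,x)\leq4L^k\sqrt m\,\varepsilon_j.$$
So the lemma applies with $A=4L^k\,\mathrm{Id}$, and
\begin{equation}\label{eq:dom}
\log N_j(x)\leq\log(4^mc)+m\,\tau(x)\log L\qquad\text{for every }j.
\end{equation}

Second, $f^k$ maps a neighborhood of $x$ into $B(0,r)$. Let $A$ now be the Jacobian matrix of $f^k$ at $x$ in our coordinates. By the definition of the derivative, for all $j$ large enough (depending on $x$),
$$|f^ky-z-A(y-x)|\leq\varepsilon_j\qquad\text{for every }y\in\cP_j(x).$$
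The lemma gives $N_j(x)\leq c\,\Phi(A)$ for these $j$. The matrix $A$ is $d_xf^k$ composed on each side with a change of norm, and each change of norm has operator norm at most $2$. Therefore $\Phi(A)\leq4^m\Phi(d_xf^k)\leq4^m\prod_{i<k}\Phi(d_{f^ix}f)$, and
\begin{equation}\label{eq:lim}
\limsup_{j\to\infty}\log N_j(x)\leq\log(4^mc)+\sum_{i=0}^{\tau(x)-1}\varphi(f^ix).
\end{equation}

\smallskip
\emph{Step 3: passing to the limit.} The right-hand side of \eqref{eq:dom} is $\nu$-integrable by Kac's formula. Fatou's lemma therefore gives $\limsup_j\int\log N_j\,d\nu\leq\int\limsup_j\log N_j\,d\nu$. Letting $j\to\infty$ in \eqref{eq:entropy}, and using (E2) and \eqref{eq:lim}, we obtain
$$h_\nu(F)\leq\log2\int\tau\,d\nu+\log(4^mc)+\int\sum_{i=0}^{\tau(x)-1}\varphi(f^ix)\,d\nu(x).$$
Multiply by $\mu(K)\leq1$. By \eqref{eq:Abramov} and \eqref{eq:Kac}, the result is
\[
h_\mu(f)\leq\log2+\log(4^mc)+\int\varphi\,d\mu.\qedhere
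\]
\end{proof}

\section{Lyapunov exponents and the geodesic flow}

\subsection{Basic concepts}

We use Oseledets' theorem in the following form \cite{Oseledets}, \cite[Section 1]{Ruelle2}. If $\mu$ is an $f$-invariant probability measure and $\log^+\|df\|$ is $\mu$-integrable, then for $\mu$-almost every $x$ the limits
$$\lim_{n\to\infty}\frac1n\log s_i(d_xf^n)\in[-\infty,\infty),\qquad1\leq i\leq m,$$
exist and are the Lyapunov exponents at $x$, repeated according to multiplicity. Consequently
\begin{equation}\label{eq:Oseledets}
\lim_{n\to\infty}\frac1n\log\Phi(d_xf^n)=\chi^+(x)\qquad\mu\text{-almost everywhere.}
\end{equation}

We give $T^1X$ the Sasaki metric. A vector $\xi\in T_vT^1X$ determines a Jacobi field $J$ along the geodesic $\gamma$ with $\dot\gamma(0)=v$, and
\begin{equation}\label{eq:Jacobi}
\|d_vg^t(\xi)\|^2=|J(t)|^2+|J'(t)|^2\qquad\text{for all }t\in\R;
\end{equation}
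see \cite[Chapter 1]{Paternain}.

\subsection{Ruelle's inequality}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Let $m=\dim M$ and $L=\max\{1,\sup_x\|d_xf\|\}$. Since $\|d_xf^n\|\leq L^n$, Proposition \ref{prop:main} applies to every iterate $f^n$. Together with (E1), it gives
$$h_\mu(f)\leq\frac{\log(2\cdot4^mc)}{n}+\int\frac1n\log\Phi(d_xf^n)\,d\mu(x).$$
The integrand takes values in $[0,m\log L]$. By \eqref{eq:Oseledets} and bounded convergence, the right-hand side tends to $\int\chi^+\,d\mu$ as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geo}]
Since $X$ is complete, $g$ is a diffeomorphism of $T^1X$. Suppose that the sectional curvatures lie in $[-b^2,b^2]$. Along a unit speed geodesic $\gamma$, the symmetric operator $w\mapsto R(w,\dot\gamma)\dot\gamma$ then has norm at most $b^2$, so every Jacobi field satisfies $|J''|\leq b^2|J|$. The function $u=|J|^2+|J'|^2$ thus obeys
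$$|u'|=2\,|\langle J+J'',J'\rangle|\leq2(1+b^2)|J|\,|J'|\leq(1+b^2)\,u.$$
By Gr\"onwall's lemma and \eqref{eq:Jacobi}, $\|d_vg^{\pm1}\|\leq e^{(1+b^2)/2}$ for every $v\in T^1X$. Now apply Theorem \ref{thm:gen} to $f=g$ and $M=T^1X$.
\end{proof}

\subsection{Further comments}

The bound $L$ enters the proof of Proposition \ref{prop:main} only through the dominating function in \eqref{eq:dom}, and it disappears in the limit. This is why nothing needs to be known about the injectivity radius, or about the modulus of continuity of $df$, along the excursions away from $K$. Theorem \ref{thm:gen} also shows that any counterexample to \eqref{eq:Ruelle}, such as those of \cite{Riquelme1}, must have unbounded derivative.

Cantoral and Roma\~na show in \cite[Lemma 3.1]{CR2} that $\|dg\|$ is bounded when $X$ is complete, has no conjugate points and has sectional curvature bounded below. Combined with that estimate, Theorem \ref{thm:gen} gives Ruelle's inequality for these manifolds too, with no upper bound on the curvature.

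Finally, this paper concerns the inequality only. The description of the measures that attain equality, \cite[Theorem 1.2]{Riquelme2}, is a separate result whose proof there does not use the inequality, and we do not reprove it.

\end{document}
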